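\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exa}{Example}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{\bf\Large Prime factorizations of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entire functions are considered under the operation of composition, with no restriction on their growth. An inequality of P\'olya is used to show that every nonlinear entire function has a factorization into prime entire functions, where the factors are indexed by a countable linearly ordered set and the partial compositions converge locally uniformly. In particular, every nonlinear entire function has a prime factor. A modification of Gross's star theorem is used to show that this result is best possible: any countable family of primes, arranged in any linear order, becomes after rescaling the only prime factorization of some entire function. For instance, the prime factors can be ordered like the rational numbers.
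\end{abstract}


\section{Introduction}\label{intro}

A nonlinear entire function $f$ is called \emph{prime} if in every representation
\begin{equation}\label{fac}
f=a\circ b
\end{equation}
with entire $a$ and $b$, one of the two factors is linear. Here and below, entire functions are nonconstant, and linear means of the form $\alpha z+\beta$. This notion is also known as primeness in the entire sense. For nonperiodic $f$ it does not change if meromorphic factors are admitted \cite{Gross2}.

Induction on the degree shows that a nonlinear polynomial is a finite composition of primes. The study of transcendental primes goes back to Rosenbloom \cite{Rosenbloom} and F.~Gross \cite{Gross1,Gross3}, and such primes are plentiful: $z+e^z$ is one, and Noda \cite{Noda} proved that any entire function can be made prime by adding a polynomial. But there is no degree to induct on, and finitely many primes do not always suffice, see Example~\ref{exp-ex} below. The basic existence question of the theory is therefore the following.
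\begin{quote}
\emph{Can every nonlinear entire function $f$ be resolved into primes, if infinitely many factors are allowed? Does $f$ at least have a prime factor, in the sense that $f=a\circ p\circ b$ with $a,b$ entire and $p$ prime?}
\end{quote}

As far as we know, neither part has been answered for general entire functions. The closest general results are those of Eremenko and Rubel \cite{ER} on common right factors. Ng \cite{Ng1} constructed a particular function with infinitely many transcendental prime factors, and Peretz \cite[Section~3]{Peretz} pointed out the lack of an existence theorem for locally univalent entire functions.

To state the answer, we first remove the linear functions from the picture. Let $\cE$ denote the set of entire functions $f$ with $f(0)=0$ and $f'(0)=1$, equipped with the metrizable topology of locally uniform convergence. Its only linear member is the identity $\id$. Every entire function can be brought into $\cE$ by composing it with linear functions on both sides. If $f\in\cE$ satisfies \eqref{fac}, then there is exactly one linear $L$ for which $a\circ L^{-1}$ and $L\circ b$ belong to $\cE$. Hence nothing is lost by working in $\cE$.

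Let $I$ be a linearly ordered set which is countable (possibly finite). A subset $J\subset I$, possibly empty, is an \emph{interval} if it contains everything between any two of its elements. We write $J_n\to J$ if the indicator functions converge pointwise on $I$. A \emph{prime factorization} of $f\in\cE$ indexed by $I$ assigns a function $f_J\in\cE$ to each interval $J\subset I$ in such a way that:
\begin{itemize}
\item[(F1)] $f_I=f$, and $p_i:=f_{\{i\}}$ is prime for every $i\in I$;
\item[(F2)] $f_{J\cup J'}=f_{J'}\circ f_J$ whenever $J$, $J'$ and $J\cup J'$ are intervals and every element of $J$ precedes every element of $J'$;
\item[(F3)] $f_{J_n}\to f_J$ whenever $J_n\to J$.
\end{itemize}
Thus $f_J$ is the partial composition of the primes $p_i$, $i\in J$, where smaller indices act first, and $f_\emptyset=\id$. For finite $I$ this is the usual notion. If $I=\Z$, then $f$ is the limit of $p_n\circ\cdots\circ p_{-n}$ as $n\to\infty$.

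\begin{theorem}\label{main1}
Every $f\in\cE$ has a prime factorization. In particular, every nonlinear entire function has a prime factor.
\end{theorem}

Theorem~\ref{main1} has a consequence which involves only finite compositions. Given a nonlinear $f\in\cE$ and $r,\delta>0$, we can write
\begin{equation}\label{finite-form}
f=u_n\circ P_n\circ u_{n-1}\circ\cdots\circ u_1\circ P_1\circ u_0,
\end{equation}
where the $P_k$ are prime and the $u_k$ are entire functions with $|u_k(z)-z|<\delta$ for $|z|\leq r$. Indeed, enumerate $I$. If $J_n$ is any interval that avoids the first $n$ indices, then $J_n\to\emptyset$, and so $f_{J_n}\to\id$. Cutting $I$ at the first $n$ indices therefore gives \eqref{finite-form} for large $n$.

One might hope to replace the arbitrary ordered set in Theorem~\ref{main1} by a set of integers, or at least to restrict the primes that can occur together. The next result shows that neither is possible. For $q\in\cE$ and $\lambda\in\C$, set
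\begin{equation}\label{rescale}
q^{[\lambda]}(z)=q(\lambda z)/\lambda\quad(\lambda\neq0),\qquad q^{[0]}=\id.
\end{equation}
If $q$ is prime and $\lambda\neq 0$, then $q^{[\lambda]}\in\cE$ is prime. Two prime factorizations are regarded as the same if they differ only by an order isomorphism of the index sets.

\begin{theorem}\label{main2}
Let $I$ be any countable linearly ordered set, and let $q_i\in\cE$, $i\in I$, be any primes. Then there exist numbers $\veps_i\neq0$ and a function $f\in\cE$ which has exactly one prime factorization, this factorization being indexed by $I$ with $p_i=q_i^{[\veps_i]}$.

If all the $q_i$ are polynomials, and if $\omega(r)$ is any positive function tending to infinity, then $f$ can be chosen such that $\log M(r,f)\leq\omega(r)\log r$ for all large $r$.
\end{theorem}

\begin{example}\label{Q-ex}
Take $I=\Q$, and let every $q_i$ be $z+z^2$, or let every $q_i$ be $(z+e^z-1)/2$. By Lemma~\ref{converse} below, the representations \eqref{fac} of the resulting $f$ with $a,b\in\cE$ correspond exactly to the ways of cutting $\Q$ into a lower and an upper part. So there are uncountably many of them, and in none of them is $a$ or $b$ prime.
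\end{example}

Earlier theorems on unique factorization, such as those in \cite{NY,Urabe}, concern factors of special forms. In Theorem~\ref{main2} nothing is assumed about the growth or the singular values of the primes. For two factors, the proof shows that if $p,q\in\cE$ are arbitrary primes, then $p^{[\lambda]}\circ q$ has only one prime factorization for almost every $\lambda$.

Section~\ref{Ritt-sec} compares these results with the polynomial case, and Section~\ref{Polya-sec} contains a compactness property on which both proofs rest. Sections~\ref{prep1} and~\ref{proof1} are devoted to Theorem~\ref{main1}, and Sections~\ref{prep2} and~\ref{proof2} to Theorem~\ref{main2}.


\section{Ritt's theorem}\label{Ritt-sec}

For polynomials, the existence of a prime factorization is accompanied by the following uniqueness statement.

\bigskip
\noindent
\textbf{Ritt's theorem.} (\cite{Ritt})
\emph{Any two prime factorizations of a nonlinear polynomial have the same number of factors, and the degrees of the factors are the same up to order.}
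\bigskip

The order of the factors can change. This is one reason for the rescaling in Theorem~\ref{main2}, even when $I$ is finite.

\begin{example}
Let $p(z)=z+z^2$ and $q(z)=((1+z)^3-1)/3$. For $\lambda=3/2$ we have
$$
p^{[\lambda]}(q(z))=\frac{(1+z)^6-1}{6},
$$
and this function is also a cubic polynomial in $((1+z)^2-1)/2$.
\end{example}

The exponential function shows that, in the transcendental case, finite factorizations need not exist and the degrees need not be determined. Entire functions with infinitely many polynomial left factors are studied further in \cite{FS}.

\begin{example}\label{exp-ex}
Let $f(z)=e^z-1$, and suppose that \eqref{fac} holds with $b$ nonlinear. If $b(z)=b(w)$, then $w-z\in2\pi i\Z$, and the open mapping theorem shows that $w-z$ is a period of $b$. Since $b$ is not injective, it follows that $b(z)=\chi(e^{z/m})$ for some integer $m\geq1$, where $\chi$ is analytic and injective in $\C\setminus\{0\}$. Thus $b(z)=\alpha e^{\pm z/m}+\beta$, which is not prime. Consequently, $f$ is not a finite composition of primes.

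On the other hand, fix a prime number $k$, and set
$$
g_n(z)=k^n\big(e^{z/k^n}-1\big),\qquad p_{-n}(z)=k^{n-1}\big((1+z/k^n)^k-1\big).
$$
Then $g_0=f$, $g_{n-1}=p_{-n}\circ g_n$ and $g_n\to\id$. This gives a prime factorization $f=p_{-1}\circ p_{-2}\circ\cdots$, indexed by the negative integers, in which all factors have degree $k$.
\end{example}

We do not attempt to describe how the different prime factorizations of a general entire function are related to one another.


\section{P\'olya's theorem and sets of right factors}\label{Polya-sec}

For $b,d\in\cE$ we write $b\preceq d$, and call $b$ a \emph{right factor} of $d$, if $d=h\circ b$ for some entire $h$. The function $h$ is then unique and belongs to $\cE$, and we denote it by $[d:b]$. The relation $\preceq$ is a partial order, because an injective entire function is linear. It is a variant of the order used in \cite{ER}, where $h$ is only required to be analytic on the range of $b$. We write $b\prec d$ if $b\preceq d$ and $b\neq d$, and we set
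$$
\cR(f)=\{b\in\cE: b\preceq f\}.
$$
If $b\preceq g\preceq d$, then
\begin{equation}\label{cocycle}
[d:b]=[d:g]\circ[g:b],
\end{equation}
and every representation of $[d:b]$ as a composition of two members of $\cE$ arises in this way. Hence, for $b\prec d$,
\begin{equation}\label{cover}
[d:b]\ \text{is prime}\quad\Longleftrightarrow\quad\text{no $g\in\cE$ satisfies } b\prec g\prec d.
\end{equation}

The size of the factors is controlled by a classical inequality.

\bigskip
\noindent
\textbf{P\'olya's theorem.} (\cite{Polya}, \cite[Chapter~2]{Hayman})
\emph{There is an absolute constant $c\in(0,1)$ such that
$$
M(r,a\circ b)\geq M\big(c\,M(r/2,b),a\big),\quad r>0,
$$
for all entire functions $a,b$ with $b(0)=0$.}

\begin{lemma}\label{compact}
{\rm (a)} Suppose that $f_n=a_n\circ b_n$, where $a_n,b_n\in\cE$, and that $f_n\to f$. Then, along a subsequence, $a_n\to a$ and $b_n\to b$, where $a,b\in\cE$ and $f=a\circ b$. In particular, $\cR(f)$ is compact for every $f\in\cE$.

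{\rm (b)} If $b_n\preceq d_n$, $b_n\to b$ and $d_n\to d$, then $b\preceq d$ and $[d_n:b_n]\to[d:b]$.
\end{lemma}

\begin{proof}
By Cauchy's estimate, $M(r,g)\geq r$ for every $g\in\cE$. Using this in P\'olya's theorem, first for $g=a_n$ and then for $g=b_n$, we obtain
$$
M(r,b_n)\leq c^{-1}M(2r,f_n)\quad\text{and}\quad M(r,a_n)\leq M(2r/c,f_n).
$$
Thus both sequences are locally bounded, and (a) follows from Montel's theorem and the continuity of composition.

For (b), apply (a) to $d_n=[d_n:b_n]\circ b_n$. Every subsequence of $[d_n:b_n]$ has a further subsequence whose limit $h$ satisfies $d=h\circ b$, and there is only one such $h$.
\end{proof}


\section{Preparations for the proof of Theorem~\ref{main1}}\label{prep1}

Compactness alone would allow the right factors of $f$ to pass continuously from $\id$ to $f$, as in a Loewner chain, without a prime ever splitting off. This is ruled out by the discreteness of the fibres of $f$.

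\begin{lemma}\label{clopen}
Let $f\in\cE$ and $z,w\in\C$. Then the set
$$
X(z,w)=\{b\in\cR(f): b(z)=b(w)\}
$$
is both open and closed in $\cR(f)$. If it contains $b$, then it contains every $d\in\cR(f)$ with $b\preceq d$.
\end{lemma}

\begin{proof}
Only the openness needs proof. Suppose that $b_n\to b$ in $\cR(f)$ and that $b(z)=b(w)$. By Hurwitz's theorem, for large $n$ there are points $w_n\to w$ with $b_n(w_n)=b_n(z)$. Since $b_n\preceq f$, we have $f(w_n)=f(z)$. The zeros of $f-f(z)$ have no finite limit point, so $w_n=w$ for all large $n$. For these $n$ we have $b_n\in X(z,w)$.
\end{proof}

A \emph{chain} is a subset $\cC\subset\cR(f)$ in which any two members are comparable. A \emph{jump} of $\cC$ is a pair $(b,d)$ of members of $\cC$ such that $b\prec d$ and no member of $\cC$ lies strictly between them.

\begin{lemma}\label{jumps}
Let $\cC\subset\cR(f)$ be a nonempty closed chain.
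\begin{itemize}
\item[{\rm (a)}] $\cC$ has a least and a greatest element.
\item[{\rm (b)}] If $b,d\in\cC$ and $b\prec d$, then there is a jump $(b^*,d^*)$ of $\cC$ with $b\preceq b^*\prec d^*\preceq d$.
\item[{\rm (c)}] For every jump $(b,d)$, the set $\{g\in\cC: d\preceq g\}$ is open and closed in $\cC$. There are only countably many jumps.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{compact}, the sets $\{g\in\cC: g\preceq d\}$, $d\in\cC$, are compact. They are nonempty and nested, so they have a common point, which is the least element of $\cC$. The greatest element is found in the same way.

(b) The function $h=[d:b]$ is not linear, and hence not injective. So there are disjoint open discs $D_1,D_2$ for which the open set $h(D_1)\cap h(D_2)$ is nonempty. As $b$ omits at most one value, we can find $z,w$ with $b(z)\in D_1$, $b(w)\in D_2$ and $h(b(z))=h(b(w))$. Then $X=X(z,w)$ contains $d$ but not $b$.

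By Lemma~\ref{clopen}, both $\cC\setminus X$ and $\cC\cap X$ are nonempty closed chains, and every member of the first precedes every member of the second. Let $b^*$ be the greatest element of $\cC\setminus X$, and let $d^*$ be the least element of $\cC\cap X$. This pair is the required jump.

(c) The set in question and its complement $\{g\in\cC: g\preceq b\}$ are closed by Lemma~\ref{compact}(b). Different jumps give different sets. Finally, a compact metric space has only countably many subsets that are open and closed, since each of them is a finite union of members of a countable base.
\end{proof}


\section{Proof of Theorem~\ref{main1}}\label{proof1}

The primes will be the jumps of a maximal chain. A subset $S$ of a countable linearly ordered set $I$ is an \emph{initial segment} if $i<j$ and $j\in S$ imply $i\in S$. The initial segments form a closed subset $\Sigma(I)$ of the compact metrizable space $\{0,1\}^I$. Every interval can be written as $J=T\setminus S$ with $S\subset T$ in $\Sigma(I)$, and $S,T$ are unique if $J\neq\emptyset$.

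\medskip
\noindent
\emph{Proof of Theorem~\ref{main1}.}
By Zorn's lemma, $\cR(f)$ contains a maximal chain $\cC$, and clearly $\id,f\in\cC$. By Lemma~\ref{compact}(b), the closure of a chain is a chain. Hence $\cC$ is closed, and therefore compact.

Let $(b_i,d_i)$, $i\in I$, be the jumps of $\cC$. The set $I$ is countable by Lemma~\ref{jumps}(c), and it is linearly ordered by declaring that $i<j$ if $d_i\preceq b_j$. A function strictly between $b_i$ and $d_i$ would be comparable with all members of $\cC$, contrary to maximality. Thus $p_i=[d_i:b_i]$ is prime by \eqref{cover}.

Consider the map
\begin{equation}\label{cut}
\cC\to\Sigma(I),\qquad g\mapsto S(g)=\{i\in I: d_i\preceq g\}.
\end{equation}
It is continuous by Lemma~\ref{jumps}(c) and strictly increasing by Lemma~\ref{jumps}(b). To see that it is onto, let $S\in\Sigma(I)$. The closed chain
$$
\cC_S=\{g\in\cC: d_i\preceq g\ \text{for all } i\in S\}
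$$
contains $f$, so it has a least element $g$, and $S\subset S(g)$. If $j\notin S$, then $b_j\in\cC_S$, so that $g\preceq b_j$ and $j\notin S(g)$. Hence $S(g)=S$. As $\cC$ is compact, \eqref{cut} is a homeomorphism. Denote its inverse by $S\mapsto g_S$.

For an interval $J=T\setminus S$, where $S\subset T$ are initial segments, define
$$
f_J=[g_T:g_S].
$$
For $J=\emptyset$ this equals $\id$, whichever $S=T$ is chosen. We have $g_\emptyset=\id$ and $g_I=f$, while $S(b_i)=\{j:j<i\}$ and $S(d_i)=\{j:j\leq i\}$. This gives (F1), and (F2) follows from \eqref{cocycle}.

For (F3), suppose that $J_n=T_n\setminus S_n\to J$. Every subsequence has a further subsequence along which $S_n\to S$ and $T_n\to T$ in $\Sigma(I)$. Then $S\subset T$ and $J=T\setminus S$. Moreover, $g_{S_n}\to g_S$ and $g_{T_n}\to g_T$, so Lemma~\ref{compact}(b) gives $f_{J_n}\to f_J$ along that subsequence. Hence the whole sequence converges to $f_J$.

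Finally, if $f\neq\id$, then $I\neq\emptyset$, and $f=[f:d_i]\circ p_i\circ b_i$ for every $i\in I$.\hfill$\Box$

\begin{remark}
Let $\mathcal S$ be a closed subset of $\cE$ which contains $\id$ and is closed under composition. If all functions and quotients $[d:b]$ are required to lie in $\mathcal S$, then Lemmas~\ref{compact}--\ref{jumps} and the proof above remain valid without change. Thus every $f\in\mathcal S$ has a factorization inside $\mathcal S$ whose factors $p_i$ cannot be decomposed in $\mathcal S$. By Hurwitz's theorem, this applies to the locally univalent members of $\cE$, and so it gives an existence theorem in the setting of \cite{Peretz}.
\end{remark}

All prime factorizations are obtained by this construction. We will use this fact to prove uniqueness.

\begin{lemma}\label{converse}
For any prime factorization of $f\in\cE$, the set $\cC=\{f_S: S\in\Sigma(I)\}$ is a maximal chain in $\cR(f)$, and it determines the factorization. Consequently, $f$ has exactly one prime factorization if and only if $\cR(f)$ is a chain, and in that case $\cR(f)=\cC$.
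\end{lemma}

\begin{proof}
If $S\subset T$, then $f_T=f_{T\setminus S}\circ f_S$. If moreover $i\in T\setminus S$, then
$$
f_S\preceq f_{\{j:j<i\}}\prec f_{\{j:j\leq i\}}\preceq f_T.
$$
So $S\mapsto f_S$ is strictly increasing, and the jumps of $\cC$ are precisely the middle pairs above. Thus $\cC$ determines the ordered set $I$ and the functions $f_{T\setminus S}=[f_T:f_S]$. By (F3), $\cC$ is compact.

Suppose that $b\in\cR(f)\setminus\cC$ is comparable with all members of $\cC$. By Lemmas~\ref{compact}(b) and~\ref{jumps}(a), there is a greatest member of $\cC$ below $b$ and a least member above $b$. They form a jump, whose quotient is one of the primes $p_i$. This contradicts \eqref{cover}, and so $\cC$ is maximal. The last assertion follows because every right factor lies in a maximal chain, and every maximal chain comes from a prime factorization by the proof of Theorem~\ref{main1}.
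\end{proof}


\section{Preparations for the proof of Theorem~\ref{main2}}\label{prep2}

In view of Lemma~\ref{converse}, we have to exclude identities $h\circ g=a\circ b$ in which $g$ and $b$ are incomparable. We will show that, after a generic rescaling of $h$, such an identity would allow an inverse function to be continued through one of its singular points. The continuation is supplied by the following theorem of W.~Gross and a modification of it.

\bigskip
\noindent
\textbf{Gross's star theorem.} (\cite{WGross}, \cite[Chapter~XI]{Nevanlinna})
\emph{Every analytic branch of the inverse of an entire function, defined near a point $y_0$, can be continued analytically along almost every ray from $y_0$.}
\bigskip

The modification replaces the rays by a family of arcs. Its proof is the usual length-area argument. For a complex parameter, ``almost every'' refers to the area measure $dA$.

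\begin{lemma}\label{arcs}
Let $G$ be entire, let $\Lambda\subset\C$ be open, and let $\Phi:\Lambda\times[0,1]\to\C$ be a $C^1$ function which is analytic in the first variable $\lambda$ and satisfies $\partial_\lambda\Phi\neq0$ everywhere. Then, for almost every $\lambda\in\Lambda$, the path $\Phi(\lambda,\cdot)$ contains no critical value of $G$, and every branch of $G^{-1}$ at $\Phi(\lambda,0)$ can be continued analytically along the whole path.
\end{lemma}

\begin{proof}
Let $E$ be the countable set of critical values of $G$. Define
$$
\sigma(z)=\frac1{(2+|z|)\log(2+|z|)},\qquad
\varrho(w)=\Bigg(\sum_{G(z)=w}\frac{\sigma(z)^2}{|G'(z)|^2}\Bigg)^{1/2}\quad(w\notin E),
$$
and set $\varrho=0$ on $E$. Then $\varrho$ is a Borel function, and a change of variables gives
\begin{equation}\label{area}
\int_\C\varrho^2\,dA=\int_\C\sigma^2\,dA<\infty.
\end{equation}

The assertion is local in $\lambda$. Every $\lambda_0\in\Lambda$ is the centre of a disc $\Lambda_0$, with closure in $\Lambda$, on which
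$$
|\partial_\lambda\Phi(\lambda,t)-\partial_\lambda\Phi(\lambda_0,t)|\leq\tfrac12|\partial_\lambda\Phi(\lambda_0,t)|,\quad 0\leq t\leq1.
$$
Hence there are constants $C_1,C_2>0$ such that
\begin{equation}\label{bilip}
|\Phi(\lambda,t)-\Phi(\mu,t)|\geq C_1|\lambda-\mu|\quad\text{and}\quad|\partial_t\Phi(\lambda,t)|\leq C_2
\end{equation}
for $\lambda,\mu\in\Lambda_0$ and $0\leq t\leq1$. By \eqref{area} and \eqref{bilip},
$$
\int_0^1\int_{\Lambda_0}\varrho(\Phi(\lambda,t))^2\,dA(\lambda)\,dt\leq C_1^{-2}\int_\C\varrho^2\,dA<\infty.
$$
Thus, for almost every $\lambda\in\Lambda_0$,
\begin{equation}\label{length}
\int_0^1\varrho(\Phi(\lambda,t))\,dt<\infty.
\end{equation}
If $\Phi(\lambda,t)=\Phi(\mu,s)$, then $C_1|\lambda-\mu|\leq C_2|t-s|$. So the parameters whose paths pass through a given point form a Lipschitz image of a subset of $[0,1]$, which has area zero. Therefore almost every path avoids $E$.

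Fix $\lambda$ such that the path avoids $E$ and \eqref{length} holds. Suppose that a branch of $G^{-1}$ has been continued for $0\leq t<t_0$, where $t_0\leq1$, and let $z(t)$ be its value at $\Phi(\lambda,t)$. Then $\sigma(z(t))|z'(t)|\leq C_2\varrho(\Phi(\lambda,t))$. Since $\int_0^\infty\sigma(r)\,dr=\infty$, it follows from \eqref{length} that $z(t)$ is bounded, and then that it has finite length. Hence $z(t)$ tends to a point $z^*$ as $t\to t_0$. As $G(z^*)\notin E$, the continuation extends to $t=t_0$. This proves the lemma.
\end{proof}

Next we remove a common right factor from an identity $h\circ g=a\circ b$. The use of the curve $h(u)=a(y)$ for this purpose is familiar from \cite{FS,Ng2}.

\begin{lemma}\label{reduce}
Suppose that $h\circ g=a\circ b$, where $h,g,a,b\in\cE$. Then there exist $\psi,G,B\in\cE$ with
$$
g=G\circ\psi,\qquad b=B\circ\psi,\qquad h\circ G=a\circ B,
$$
and with the following property. Let $\zeta$ be the branch of $G^{-1}$ with $\zeta(0)=0$. If $B\circ\zeta$ extends analytically to a simply connected domain $\Omega\ni0$, then so does $\zeta$.
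\end{lemma}

\begin{proof}
The analytic curve $\Gamma=\{(u,y)\in\C^2:h(u)=a(y)\}$ is smooth at the origin. Let $\nu:\widetilde\Gamma\to\Gamma$ be its normalization, let $x_0$ be the point above the origin, and let $R$ be the component of $\widetilde\Gamma$ that contains $x_0$. Recall that every nonconstant analytic map from a plane domain into $\Gamma$ lifts to $\widetilde\Gamma$. In particular, $(g,b)$ lifts to a nonconstant map $\C\to R$ that sends $0$ to $x_0$.

The Riemann surface $R$ is not compact, since $\nu$ is a nonconstant analytic map from $R$ into $\C^2$. By Liouville's theorem, its universal cover is not the disc. Hence there is a covering map $\pi:\C\to R$ with $\pi(0)=x_0$. Write $\nu\circ\pi=(G,B)$, so that $h\circ G=a\circ B$. Lifting once more, we obtain an entire $\psi$ with $\psi(0)=0$ and $(g,b)=(G,B)\circ\psi$. Here $\psi'(0)\neq0$, and after rescaling the variable of $\pi$ we have $\psi\in\cE$. Then also $G,B\in\cE$.

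Let $\beta$ be an analytic extension of $B\circ\zeta$ to $\Omega$. Then $a\circ\beta=h$, so $u\mapsto(u,\beta(u))$ maps $\Omega$ into $\Gamma$. This map lifts to $R$, and, as $\Omega$ is simply connected, it lifts further to an analytic function $\tilde\zeta:\Omega\to\C$ with $\tilde\zeta(0)=0$. Since $G(\tilde\zeta(u))=u$, the function $\tilde\zeta$ extends $\zeta$.
\end{proof}

\begin{lemma}\label{fibres}
Suppose that $h\circ G=a\circ B$, where $h,G,a,B\in\cE$. Let $Y$ be the set of all $y\in\C$ such that $G$ takes at least two values on $B^{-1}(y)$. Then either $B\preceq G$, or $Y$ is open and dense in $\C$.
\end{lemma}

\begin{proof}
The set $Y$ is open because $B$ is an open map. Suppose that $Y\neq\emptyset$, and choose $y_0\in Y$ which is not a critical value of $B$. There are branches $\zeta_1,\zeta_2$ of $B^{-1}$ at $y_0$ such that $G\circ\zeta_1-G\circ\zeta_2$ does not vanish at $y_0$. By Gross's star theorem, both branches can be continued along almost every ray from $y_0$. On such a ray the zeros of $G\circ\zeta_1-G\circ\zeta_2$ are isolated, and all other points belong to $Y$. Thus $Y$ is dense.

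Suppose that $Y=\emptyset$. Then $G=\chi\circ B$ for a function $\chi$ on $B(\C)$. Since $B$ is open, $\chi$ is continuous, and local inversion of $B$ together with Riemann's removable singularity theorem shows that $\chi$ is analytic. Also $h\circ\chi=a$. By Picard's theorem, $B$ omits at most one value. If $\alpha$ is omitted, then $\chi$ maps a punctured neighbourhood of $\alpha$ onto a set on which $h$ is bounded. Such a set is not dense and does not contain the exterior of a disc. Hence $\alpha$ is neither an essential singularity nor a pole of $\chi$. So $\chi$ extends to an entire function, and $B\preceq G$.
\end{proof}


\section{Proof of Theorem~\ref{main2}}\label{proof2}

We treat one rescaled factor at a time, and then pass to infinitely many factors by means of Lemma~\ref{compact} and Baire's theorem.

\begin{lemma}\label{generic}
Let $g,h\in\cE$, and suppose that $\cR(g)$ is countable. Then, for almost every $\lambda\in\C\setminus\{0\}$, every right factor of $h^{[\lambda]}\circ g$ is comparable with $g$.
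\end{lemma}

\begin{proof}
We divide the proof into three steps. The exceptional set is fixed in the first two, before any right factor of $h^{[\lambda]}\circ g$ is considered.

(1) For each $\psi\prec g$, put $G=[g:\psi]$, and let $\zeta$ be the branch of $G^{-1}$ with $\zeta(0)=0$. Since $G$ is not linear, $\zeta$ is not entire. Let $\Delta$ be the disc of convergence of $\zeta$, and fix a singular point $v\in\partial\Delta$ of $\zeta$. Call $u_0\in\Delta$ \emph{admissible} if it has rational coordinates and does not lie on the line through $0$ and $v$. For such $u_0$, the segment $\ell$ given by
$$
\ell(t)=(1-t)u_0+tv,\quad0\leq t\leq1,
$$
does not contain $0$. Therefore, for any countable set $Z\subset\C$,
\begin{equation}\label{avoid}
\lambda\ell\cap Z=\emptyset\quad\text{for almost every }\lambda.
\end{equation}
There are only countably many pairs $(\psi,u_0)$.

(2) Fix such a pair. We claim that almost every $\lambda\neq0$ has the following property.
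\begin{itemize}
\item[(P)] If $z_0$ satisfies $h^{[\lambda]}(G(z_0))=h^{[\lambda]}(u_0)$ and $G(z_0)\neq u_0$, then we have $(h^{[\lambda]}\circ G)'(z_0)\neq0$, and there is a function $\eta$, analytic in a convex neighbourhood of $\ell$, such that $\eta(u_0)=z_0$ and $h^{[\lambda]}\circ G\circ\eta=h^{[\lambda]}$.
\end{itemize}

First apply Lemma~\ref{arcs} to the function $h$ and the paths $\Phi(\lambda,t)=h(\lambda\ell(t))$, on the open set of those $\lambda\neq0$ for which $h'$ has no zeros on $\lambda\ell$. Together with \eqref{avoid}, this shows that the following holds for almost every $\lambda$.
\begin{itemize}
\item[(i)] The path $h(\lambda\ell(t))$ contains no critical value of $h$, and every branch of $h^{-1}$ at its initial point can be continued along it.
\end{itemize}

Next consider all pairs $(V,\vp)$, where $V$ is an open convex polygon with rational vertices and $\vp$ is an analytic function in $V$ with $h\circ\vp=h$ and $\vp\neq\id$. There are only countably many of them. Indeed, if $u\in V$ is such that $h(u)$ is not a critical value of $h$, then $\vp$ is determined by the point $\vp(u)\in h^{-1}(h(u))$. The function $u\vp'(u)-\vp(u)$ does not vanish identically. For otherwise $\vp(u)=\kappa u$ with a constant $\kappa$, and $h(\kappa u)\equiv h(u)$ gives $\kappa=1$, because $h'(0)=1$. The paths
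$$
\Phi(\lambda,t)=\frac{\vp(\lambda\ell(t))}{\lambda}
\quad\text{satisfy}\quad
\partial_\lambda\Phi(\lambda,t)=\frac{u\vp'(u)-\vp(u)}{\lambda^2}\bigg|_{u=\lambda\ell(t)}.
$$
Apply Lemma~\ref{arcs} to $G$ and these paths, on the open set of those $\lambda\neq0$ for which $\lambda\ell$ lies in $V$ and avoids the zeros of $u\vp'(u)-\vp(u)$. Using \eqref{avoid} again, we find that the following holds for almost every $\lambda$.
\begin{itemize}
\item[(ii)] For every pair $(V,\vp)$ with $\lambda\ell\subset V$, the path $\vp(\lambda\ell(t))/\lambda$ contains no critical value of $G$, and every branch of $G^{-1}$ at its initial point can be continued along it.
\end{itemize}

Let $\lambda$ satisfy (i) and (ii), and let $z_0$ be as in (P), so that $h(\lambda G(z_0))=h(\lambda u_0)$. By (i), we have $h'(\lambda G(z_0))\neq0$, and the branch $\vp$ of $h^{-1}\circ h$ with $\vp(\lambda u_0)=\lambda G(z_0)$ can be continued along the segment $\lambda\ell$. Hence $\vp$ is analytic in one of the polygons $V\supset\lambda\ell$. Moreover, $\vp\neq\id$ because $G(z_0)\neq u_0$. By (ii), we have $G'(z_0)\neq0$, and the branch
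$$
\eta(u)=G^{-1}\big(\vp(\lambda u)/\lambda\big),\qquad\eta(u_0)=z_0,
$$
can be continued along $\ell$. This proves (P).

(3) Let $\lambda$ satisfy (P) for all pairs $(\psi,u_0)$. Suppose that $h^{[\lambda]}\circ g=a\circ b$, where $a,b\in\cE$ and $b$ is not comparable with $g$. Take $\psi,G,B$ from Lemma~\ref{reduce}, so that
\begin{equation}\label{reduced}
h^{[\lambda]}\circ G=a\circ B.
\end{equation}
We have $\psi\prec g$, since otherwise $g=\psi\preceq b$. Let $\zeta,\Delta,v$ be the objects attached to $\psi$ in Step~(1). We also have $B\not\preceq G$, since otherwise $b\preceq g$. So the set $Y$ in Lemma~\ref{fibres} is open and dense. As $B\circ\zeta$ is a nonconstant analytic function in $\Delta$, there is an admissible $u_0$ with $B(\zeta(u_0))\in Y$. By the definition of $Y$, some point $z_0$ satisfies
$$
B(z_0)=B(\zeta(u_0))\quad\text{and}\quad G(z_0)\neq G(\zeta(u_0))=u_0.
$$
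By \eqref{reduced}, $h^{[\lambda]}(G(z_0))=h^{[\lambda]}(u_0)$. Thus (P) provides a function $\eta$, and together with \eqref{reduced} it shows that $a'(B(z_0))\neq0$. Near $u_0$ we have
$$
a\circ(B\circ\eta)=h^{[\lambda]}=a\circ(B\circ\zeta),
$$
and both $B\circ\eta$ and $B\circ\zeta$ take the value $B(z_0)$ at $u_0$. Since $a$ is injective near $B(z_0)$, these two functions agree near $u_0$, and hence in the intersection of their convex domains.

Now $\eta$ is analytic in a disc $\Delta'$ centred at $v$. Therefore $B\circ\zeta$ extends analytically to the simply connected domain $\Delta\cup\Delta'$. By Lemma~\ref{reduce}, so does $\zeta$. This contradicts the choice of $v$.
\end{proof}

Let $I$ and the primes $q_i$ be as in Theorem~\ref{main2}. If $\veps=(\veps_i)_{i\in I}$ vanishes outside a finite set of indices $i_1<\cdots<i_n$, define
\begin{equation}\label{finite-comp}
F_\veps=q_{i_n}^{[\veps_{i_n}]}\circ\cdots\circ q_{i_1}^{[\veps_{i_1}]}.
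\end{equation}
Infinite compositions of functions that are close to the identity were considered in \cite{Kojima,Ng1}. We need them for an arbitrary order, with continuous dependence on parameters.

\begin{lemma}\label{infinite}
There are numbers $\delta_i>0$ such that \eqref{finite-comp} extends to a continuous map $\veps\mapsto F_\veps$ from the compact metrizable space
$$
K=\prod_{i\in I}\{\veps_i\in\C:|\veps_i|\leq\delta_i\}
$$
into $\cE$. If all the $q_i$ are polynomials and $\omega$ is as in Theorem~\ref{main2}, then we may also require that $\log M(r,F_\veps)\leq\omega(r)\log r$ for all $\veps\in K$ and all large $r$.
\end{lemma}

\begin{proof}
For finite $I$ any choice will do. Otherwise let $j_1,j_2,\ldots$ be an enumeration of $I$, and let $\veps^{(n)}$ be obtained from $\veps$ by setting all coordinates other than $j_1,\ldots,j_n$ equal to zero. By \eqref{rescale},
$$
D_n(z,\veps)=F_{\veps^{(n)}}(z)-F_{\veps^{(n-1)}}(z)
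$$
is analytic in $(z,\veps_{j_1},\ldots,\veps_{j_n})\in\C^{n+1}$, and it vanishes when $\veps_{j_n}=0$. By uniform continuity, we can choose $\delta_{j_1},\delta_{j_2},\ldots$ successively such that $|D_n(z,\veps)|\leq2^{-n}$ for $|z|\leq n$ and $\veps\in K$. Then
$$
F_\veps(z)=z+\sum_{n=1}^\infty D_n(z,\veps)
$$
converges uniformly on compact subsets of $\C\times K$, which gives the extension.

If the $q_i$ are polynomials, then so is each $D_n$. The function $W(r)=\max\{1,r^{\omega(r)/2}\}$ grows faster than any power of $r$. So when $\delta_{j_n}$ is chosen, we may require in addition that $|D_n(z,\veps)|\leq2^{-n}W(|z|)$ for all $z\in\C$. Then $M(r,F_\veps)\leq r+W(r)\leq r^{\omega(r)}$ for large $r$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{main2}.}
Take $K$ from Lemma~\ref{infinite}. For $\veps\in K$ and $J\subset I$, let $\veps|J$ agree with $\veps$ on $J$ and vanish elsewhere. The functions $f_J=F_{\veps|J}$ satisfy (F2) if $\veps$ has finite support, and hence for all $\veps$ by continuity. Continuity also gives (F3). So they form a prime factorization of $F_\veps$ with $p_i=q_i^{[\veps_i]}$, provided that no $\veps_i$ is zero. It remains to choose $\veps$ such that there is no other prime factorization.

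We first show that the parameters $\veps$ for which $\cR(F_\veps)$ is a chain are dense in $K$. Let $i_1<\cdots<i_n$ be given, together with nonempty open sets $U_m\subset\{|\lambda|<\delta_{i_m}\}$. Starting from $g_0=\id$, we choose nonzero numbers $\veps_{i_m}\in U_m$ successively such that
\begin{equation}\label{induction}
g_m=q_{i_m}^{[\veps_{i_m}]}\circ g_{m-1}\quad\text{satisfies}\quad\cR(g_m)=\{g_0,\ldots,g_m\}.
\end{equation}
Suppose that this has been done up to $m-1$. By Lemma~\ref{generic}, we can choose $\veps_{i_m}$ such that every $b\in\cR(g_m)$ is comparable with $g_{m-1}$. Then either $b\in\cR(g_{m-1})$, or $g_{m-1}\prec b\preceq g_m$. In the latter case $b=g_m$ by \eqref{cover}. This proves \eqref{induction}. Setting all other coordinates equal to zero, we get $F_\veps=g_n$, and the density follows.

By Lemma~\ref{compact}(b), the incomparable pairs form an open subset of the metrizable space $\cE\times\cE$. Write this subset as a union of closed sets $\mathcal N_1,\mathcal N_2,\ldots$, and define
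$$
K_m=\big\{\veps\in K:(b,F_{\veps|S})\in\mathcal N_m\ \text{for some } b\in\cR(F_\veps)\text{ and } S\in\Sigma(I)\big\}.
$$
Each $K_m$ is closed. Indeed, suppose that $\veps^k\to\veps$, where $\veps^k\in K_m$, and let $b_k$ and $S_k$ be as in the definition. By Lemma~\ref{compact}(a) and the compactness of $\Sigma(I)$, we may assume that $b_k\to b\in\cR(F_\veps)$ and $S_k\to S$. Then $\veps^k|S_k\to\veps|S$, and so $(b,F_{\veps|S})\in\mathcal N_m$.

Since $F_{\veps|S}\in\cR(F_\veps)$ for every initial segment $S$, the set $K_m$ contains no parameter for which $\cR(F_\veps)$ is a chain. Thus $K_m$ is nowhere dense. The same is true of the closed sets $\{\veps\in K:\veps_i=0\}$. By Baire's theorem, some $\veps\in K$ lies in none of these countably many sets.

Let $f=F_\veps$. Every right factor of $f$ is comparable with all members of the chain $\{F_{\veps|S}:S\in\Sigma(I)\}$, and this chain is maximal by Lemma~\ref{converse}. Hence it is all of $\cR(f)$, and the same lemma shows that $f$ has exactly one prime factorization. The growth estimate is contained in Lemma~\ref{infinite}.\hfill$\Box$


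\begin{thebibliography}{99}

\bibitem{ER} A.~Eremenko and L.~A.~Rubel, \emph{The arithmetic of entire functions under composition}, Adv. Math. \textbf{124} (1996), 334--354.

\bibitem{FS} W.~H.~J.~Fuchs and G.~D.~Song, \emph{On a conjecture by M.~Ozawa concerning factorization of entire functions}, Ann. Acad. Sci. Fenn. Ser. A~I Math. \textbf{10} (1985), 173--185.

\bibitem{Gross1} F.~Gross, \emph{On factorization of meromorphic functions}, Trans. Amer. Math. Soc. \textbf{131} (1968), 215--222.

\bibitem{Gross2} F.~Gross, \emph{Factorization of entire functions which are periodic mod $g$}, Indian J. Pure Appl. Math. \textbf{2} (1971), 561--571.

\bibitem{Gross3} F.~Gross, \emph{Factorization of Meromorphic Functions}, U.S. Government Printing Office, Washington, D.C., 1972.

\bibitem{WGross} W.~Gross, \emph{\"Uber die Singularit\"aten analytischer Funktionen}, Monatsh. Math. Phys. \textbf{29} (1918), 3--47.

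\bibitem{Hayman} W.~K.~Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{Kojima} S.~Kojima, \emph{On the convergence of infinite compositions of entire functions}, Arch. Math. \textbf{98} (2012), 453--465.

\bibitem{Nevanlinna} R.~Nevanlinna, \emph{Analytic Functions}, Springer-Verlag, New York--Berlin, 1970.

\bibitem{Ng1} T.~W.~Ng, \emph{An example concerning infinite factorizations of transcendental entire functions}, Expo. Math. \textbf{18} (2000), 127--130.

\bibitem{Ng2} T.~W.~Ng, \emph{Imprimitive parametrization of analytic curves and factorizations of entire functions}, J. London Math. Soc. (2) \textbf{64} (2001), 385--394.

\bibitem{NY} T.~W.~Ng and C.~C.~Yang, \emph{On the composition of a prime transcendental function and a prime polynomial}, Pacific J. Math. \textbf{193} (2000), 131--141.

\bibitem{Noda} Y.~Noda, \emph{On factorization of entire functions}, Kodai Math. J. \textbf{4} (1981), 480--494.

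\bibitem{Peretz} R.~Peretz, \emph{Composition arithmetic for locally one-to-one entire mappings}, arXiv:1608.07174.

\bibitem{Polya} G.~P\'olya, \emph{On an integral function of an integral function}, J. London Math. Soc. \textbf{1} (1926), 12--15.

\bibitem{Ritt} J.~F.~Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{Rosenbloom} P.~C.~Rosenbloom, \emph{The fix-points of entire functions}, Comm. S\'em. Math. Univ. Lund, Tome Suppl\'ementaire (1952), 186--192.

\bibitem{Urabe} H.~Urabe, \emph{Uniqueness of the factorization under composition of certain entire functions}, J. Math. Kyoto Univ. \textbf{18} (1978), 95--120.

\end{thebibliography}

\end{document}
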